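\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GH}{\mathcal{M}}
\newcommand{\dgh}{\mathrm{d}_{\mathrm{GH}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Bounded Subspaces of the Gromov--Hausdorff Space]{Isometric Embedding and Optimal Distortion\\ in the Gromov--Hausdorff Space}
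\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounded metric spaces are isometric to subsets of the Gromov--Hausdorff space of compact metric spaces. They are the separable spaces in which every ball of radius $r$ is covered, for each $\epsilon>0$, by finitely many sets of diameter at most $r+\epsilon$. In particular, every compact metric space embeds isometrically. We also give an exact formula for the least distortion with which a bounded separable space embeds. This distortion never exceeds $2$, and it equals $2$ for the unit ball of every infinite-dimensional separable normed space. The embeddings are coherent families of metrics on one binary tree, built from the suprema and infima of the distance functions of the given space over the classes of finite partitions.
\end{abstract}

\maketitle

\section*{Introduction}

The {\bf Gromov--Hausdorff distance} \cite{edwards,gromov} is the standard way to compare two shapes which do not lie in a common ambient space. It governs convergence in metric geometry \cite{bbi} and the stability of invariants in data analysis \cite{ccgmo}. The space $\GH$ of isometry classes of nonempty compact metric spaces, equipped with this distance, is complete, separable and geodesic \cite{bbi,int}. Its finer geometry is hard to reach, because exact values of the distance are rarely computable.

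A basic question is which metric spaces occur inside $\GH$. Iliadis, Ivanov and Tuzhilin \cite{iit} showed that all finite ones do, and their work left the {\bf universality problem}: does every compact metric space embed isometrically in $\GH$? Ivanov and Tuzhilin \cite{it} embedded every bounded metric space in the larger class of all metric spaces, using non-compact images. Within $\GH$ itself, Ishiki \cite{ishiki} constructed topological embeddings of the Hilbert cube, and Byakuno \cite{byakuno} isometric embeddings of certain compact products of intervals.

We answer the universality problem as a special case of a complete description of the bounded subspaces of $\GH$. Say that a metric space $(S,d)$ {\em embeds with distortion at most $L$} if there is a map $f:S\to\GH$ with
\[
d(p,q)\;\leq\;\dgh\big(f(p),f(q)\big)\;\leq\;L\,d(p,q)\qquad\text{for all }p,q\in S.
\]
Since compact spaces can be rescaled, allowing an extra scale factor would change nothing. The {\em Kuratowski measure} $\alpha(B)$ of a set $B$ is the infimum of those $s$ for which finitely many sets of diameter at most $s$ cover $B$. Writing $B(o,r)$ for closed balls, put
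\[
\kappa(S)=\sup_{o\in S,\ r>0}\frac{\alpha\big(B(o,r)\big)}{r}\ \in[0,2].
\]

\begin{theorem*}[\textbf{Embedding and optimal distortion}]
Let $S$ be a bounded metric space and let $L\geq1$. Then $S$ embeds in $\GH$ with distortion at most $L$ if and only if $S$ is separable and $\kappa(S)\leq L$.
\end{theorem*}

So the least distortion of a bounded separable space is $\max\{1,\kappa(S)\}$, and it is attained. Compact spaces have $\kappa=0$ and therefore embed isometrically.\footnote{The compact case may have been obtained independently in recent work of which we are unaware. We know of no precedent for the criterion in the non-compact case, or for the distortion formula.} The closest results in spirit concern the Banach space $c_0$. Aharoni \cite{aharoni} showed that every separable metric space has a bi-Lipschitz embedding there, and Kalton and Lancien \cite{kl} found the best constant by means of a covering condition on pairs of balls. Our criterion differs from theirs. For instance, the unit ball of $c_0$ itself requires distortion $2$ in $\GH$.

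The construction can be described in the language of Bubenik, de Silva and Nanda \cite{bdsn}. In their study of persistence modules, they represent the points of a metric space isometrically by world lines in its {\em spacetime}, and they manufacture Lipschitz families from {\em coherent} data by Kan extension. Two difficulties arise when the target is $\GH$: a distance function carries too much information to fit in a compact space, and the Gromov--Hausdorff distance forgets all labels. We resolve the first by taking the suprema and infima of each distance function over the classes of finer and finer finite partitions; these can be viewed as left and right Kan extensions. The gap between these two extensions resolves the second, because it makes any relabelling too costly.

Section \ref{sec:geom} proves that the criterion is necessary, and Section \ref{sec:trees} organizes a space which satisfies it into a binary tree. The embedding is built in Section \ref{sec:coh}. Section \ref{sec:cons} gives consequences, including a bi-Lipschitz embedding of every separable metric space.

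\section{The Geometry of the Gromov--Hausdorff Space}\label{sec:geom}

All metric spaces are nonempty. The facts about $\GH$ which we quote without proof can be found in \cite[Ch 7]{bbi}.

\subsection{Distances via Correspondences}

A {\em correspondence} between metric spaces $X$ and $Y$ is a subset of $X\times Y$ which projects onto both factors. The {\em error} of any relation $R\subset X\times Y$ is
\[
\err(R)=\sup\big\{\,|d_X(x,x')-d_Y(y,y')| \ :\ (x,y),(x',y')\in R\,\big\},
\]
and the error of a map is that of its graph.\footnote{This is usually called distortion, a word that we reserve for embeddings.} Let $\delta(X,Y)$ be the infimum of the errors of all correspondences. Then $\delta=2\,\dgh$. Doubling all compact spaces is an isometry from $(\GH,\delta)$ onto $(\GH,\dgh)$, so {\bf we work with $\delta$ from now on}. One has
\begin{equation}\label{eq:diam}
|\diam X-\diam Y|\;\leq\;\delta(X,Y)\;\leq\;\max\{\diam X,\diam Y\}.
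\end{equation}

For a nonempty bounded subset $V$ of a metric space and a point $z$, set
\[
\near(V,z)=\inf_{v\in V}d(v,z),\qquad \far(V,z)=\sup_{v\in V}d(v,z).
\]
Both are $1$-Lipschitz functions of $z$, and
\begin{equation}\label{eq:far}
d(v,z)\;\leq\;\far(V,z)\;\leq\;d(v,z)+\diam V\qquad\text{for all }v\in V.
\end{equation}

\subsection{The Covering Lemma}

In a general metric space, a ball of radius $r$ can have Kuratowski measure $2r$. The following {\bf covering lemma} shows that $\GH$ does better by a factor of two.

\begin{lemma}\label{lem:cover}
Every closed ball of radius $r$ in $(\GH,\delta)$ has Kuratowski measure at most $r$.
\end{lemma}
\begin{proof}
Let $X$ be the center and fix $\epsilon>0$. Partition $X$ into sets $X_1,\ldots,X_N$ of diameter at most $\epsilon$. For each $Z$ in the ball, choose a map $\phi:Z\to X$ of error at most $r+\epsilon$ and put $Z_j=\phi^{-1}(X_j)$. Then $\diam Z_j\leq r+2\epsilon$ and $\diam Z\leq\diam X+r+\epsilon$.

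The {\em type} of a point $z\in Z$ consists of the index $j$ with $z\in Z_j$, together with the integers $\lfloor\far(Z_i,z)/\epsilon\rfloor$, listed for those $i$ with $Z_i\neq\emptyset$. All types lie in a finite set which does not depend on $Z$. So the ball splits into finitely many classes, where two spaces belong to the same class if they realize the same set of types.

If $Z$ and $Z'$ lie in one class, then the pairs of points of equal type form a correspondence. Let $(z,z')$ and $(y,y')$ be two such pairs, with $y\in Z_j$ and hence $y'\in Z'_j$. By \eqref{eq:far},
\[
d_Z(y,z)\leq\far(Z_j,z)\leq\far(Z'_j,z')+\epsilon\leq d_{Z'}(y',z')+r+3\epsilon.
\]
The same holds with $Z$ and $Z'$ exchanged. Thus each class has diameter at most $r+3\epsilon$.
\end{proof}

\subsection{Failure of Universality}

The covering lemma restricts the subspaces of $\GH$.

\begin{proposition}\label{prop:nec}
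If $S$ embeds in $\GH$ with distortion at most $L$, then $S$ is separable and $\kappa(S)\leq L$.
\end{proposition}
\begin{proof}
Let $f$ be such an embedding. It is a homeomorphism onto a subset of the separable metric space $\GH$, so $S$ is separable. The image of $B(o,r)$ lies in a ball of radius $Lr$, which by Lemma \ref{lem:cover} is covered by finitely many sets of diameter at most $Lr+\epsilon$. Since $f$ does not decrease distances, their preimages obey the same bound.
\end{proof}

\begin{example}\label{ex:star}
For $\lambda\in[1,2]$, let $S_\lambda=\{o,s_1,s_2,\ldots\}$ with $d(o,s_i)=1$ and $d(s_i,s_j)=\lambda$ for $i\neq j$. An infinite ball has radius at least $1$ and Kuratowski measure $\lambda$, and $B(o,1)$ is infinite. So $\kappa(S_\lambda)=\lambda$. For $\lambda>1$, this bounded countable space has no isometric copy in $\GH$.
\end{example}

\section{Trees from Metric Spaces}\label{sec:trees}

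In this section and the next, we fix $L\geq1$ and a separable metric space $S$ with $\kappa(S)\leq L$ and diameter $\Delta\in(0,\infty)$. Our aim here is to approximate the distance functions of $S$ by finite amounts of data, with an error that varies in an $L$-Lipschitz way.

Following \cite{bdsn}, the {\em spacetime} of $S$ is the set $S\times\R$, ordered by
\[
(p,s)\leq(z,t)\quad\text{if and only if}\quad d(p,z)\leq t-s,
\]
and the {\em world line} of $z$ is the map $t\mapsto(z,t)$. This world line enters the future of the event $(p,0)$ at time $d(p,z)$. We record it by the function $d(\bullet,z)$, viewed as a functor from the discrete category $S$ to the poset $\R$.

A partition $\mathcal{Q}$ of $S$ into nonempty classes gives a projection $S\to\mathcal{Q}$. The left and right {\bf Kan extensions} \cite[Ch X]{maclane} of $d(\bullet,z)$ along this projection are $\far(\bullet,z)$ and $\near(\bullet,z)$ respectively. Their values on a class $V$ are the times at which the world line enters the future of all, and of some, of the events in $V\times\{0\}$. Write
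\[
\gap(V,z)=\far(V,z)-\near(V,z)=\sup_{p,p'\in V}\big(d(p,z)-d(p',z)\big).
\]
The hypothesis on $\kappa$ is used only in the next result.

\begin{proposition}\label{prop:gap}
For each $o\in S$ and $\epsilon>0$ there is a finite partition $\mathcal{Q}$ of $S$ such that
\[
\gap(V,z)\leq L\,d(z,o)+\epsilon\qquad\text{for all }V\in\mathcal{Q}\text{ and all }z\in S.
\]
\end{proposition}
\begin{proof}
Put $\eta=\epsilon/(L+2)$. For each integer $j$ with $1\leq j\leq\Delta/\eta+1$, cover $B(o,j\eta)$ by finitely many nonempty subsets of $S$ of diameter at most $Lj\eta+\eta$. Let $\mathcal{W}$ be the finite collection of all these sets. Every $z\in S$ lies in some $W\in\mathcal{W}$ with
\[
\diam W\leq L\,d(z,o)+(L+1)\eta,
\]
as one sees by taking $j=\lfloor d(z,o)/\eta\rfloor+1$.

Place $p$ and $p'$ in the same class of $\mathcal{Q}$ when $\lfloor\far(W,p)/\eta\rfloor=\lfloor\far(W,p')/\eta\rfloor$ for all $W\in\mathcal{W}$. There are finitely many classes because $S$ is bounded. Given such $p,p'$ and any $z$, choose $W\ni z$ as above. Then \eqref{eq:far} gives
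\[
d(p,z)\leq\far(W,p)\leq\far(W,p')+\eta\leq d(p',z)+\diam W+\eta.
\]
The right side is at most $d(p',z)+L\,d(z,o)+\epsilon$.
\end{proof}

Let $\Omega$ be the {\bf binary tree} of finite words in the letters $0$ and $1$. Its root is the empty word $\varnothing$, and the children of $x$ are $x0$ and $x1$. We write $|x|$ for the length of $x$, and $x\wedge y$ for the longest common prefix of $x$ and $y$. Two words are {\em adjacent} if one is a child of the other.

\begin{theorem}\label{thm:tree}
There are nonempty sets $V_x\subset S$ for $x\in\Omega$, and functions $\gamma_n:S\to[0,\Delta]$ for $n\geq-1$, such that
\begin{enumerate}
\item $V_\varnothing=S$, and $V_x=V_{x0}\cup V_{x1}$ for all $x$;
\item each $\gamma_n$ is $L$-Lipschitz, and $\gamma_{-1}=\Delta$;
\item for each $z\in S$, the sequence $\gamma_n(z)$ is non-increasing and tends to $0$;
\item $\gap(V_x,z)\leq\gamma_{|x|}(z)$ for all $x\in\Omega$ and $z\in S$.
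\end{enumerate}
\end{theorem}
\begin{proof}
Let $o_1,o_2,\ldots$ list each point of a countable dense subset of $S$ infinitely often. Let $\mathcal{Q}_k$ be the partition given by Proposition \ref{prop:gap} for $o=o_k$ and $\epsilon=1/k$. We construct integers $0=n_0<n_1<\cdots$, and the sets $V_x$, so that $V_x$ lies in a single class of $\mathcal{Q}_k$ whenever $k\geq1$ and $|x|\geq n_k$.

Start from $V_\varnothing=S$, and suppose the sets are defined up to length $n_{k-1}$. Choose $m\geq1$ such that $2^m$ is at least the number of classes of $\mathcal{Q}_k$, and put $n_k=n_{k-1}+m$. For each $x$ of length $n_{k-1}$, the partition $\mathcal{Q}_k$ cuts $V_x$ into at most $2^m$ nonempty pieces. Assign these pieces to the $2^m$ descendants of $x$ of length $n_k$, using each piece at least once. Define the sets at intermediate lengths by taking unions. This gives (1).

Now let $\gamma_n(z)$ be the minimum of $\Delta$ and the numbers
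\[
L\,d(z,o_k)+1/k\qquad\text{with }k\geq1\text{ and }n_k\leq n.
\]
Property (2) is clear, and (3) follows from the choice of the $o_k$. Since no gap exceeds $\Delta$, and gaps can only shrink on passing to subsets, (4) follows from Proposition \ref{prop:gap}.
\end{proof}

\section{Coherence and Isometric Embedding}\label{sec:coh}

Fix sets $V_x$ and functions $\gamma_n$ as in Theorem \ref{thm:tree}. Every space in our embedding will be carried by the same set $\Omega$. This provides all the required correspondences at once, in the way that a single functor on spacetime provides all the interleavings in \cite{bdsn}.

\begin{definition}
A family $(\rho_z)_{z\in S}$ of pseudometrics on $\Omega$ is {\bf $L$-coherent} if $(z,t)\mapsto\rho_z+Lt$ is an order-preserving map from the spacetime of $S$ to the real-valued functions on $\Omega\times\Omega$. Equivalently, $\|\rho_p-\rho_q\|_\infty\leq L\,d(p,q)$ for all $p,q\in S$.
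\end{definition}

To build such a family, we paint $\Omega$ with seven {\em colors}. The root has a color of its own, and the color $c(x)$ of any other word is the pair formed by $|x|\bmod3$ and the last letter of $x$. Note that
\begin{equation}\label{eq:colors}
\text{a word and the words adjacent to it have pairwise different colors.}
\end{equation}
Choose a bijection $N$ from the $21$ unordered pairs of distinct colors to the set $\{21,22,\ldots,41\}$. These numbers will make the colors recognizable from distances alone, much as generic finite spaces are used in \cite{iit}.

For $z\in S$ and words $x,y$ of different colors, define the {\em weight}
\[
w_z(x,y)=\begin{cases}\near(V_{x\wedge y},z)&\text{if $x$ and $y$ are adjacent,}\\ \far(V_{x\wedge y},z)&\text{otherwise.}\end{cases}
\]
Thus the edges of the tree carry the right Kan extension of the world line of $z$, and the non-edges carry the left one. All weights lie in $[0,\Delta]$. Finally, set
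\begin{equation}\label{eq:rho}
\rho_z(x,y)=\begin{cases}0&\text{if }x=y,\\ \gamma_{|x\wedge y|-1}(z)&\text{if }x\neq y\text{ and }c(x)=c(y),\\ 3\Delta\,N\{c(x),c(y)\}+w_z(x,y)&\text{if }c(x)\neq c(y).\end{cases}
\end{equation}

\begin{proposition}\label{prop:coh}
Each $\rho_z$ is a totally bounded pseudometric, and the family $(\rho_z)$ is $L$-coherent.
\end{proposition}
\begin{proof}
Symmetry is clear. We check the triangle inequality for three distinct words, according to how many colors they use.

Suppose that $x,y,v$ have the same color. Then $|x\wedge y|\geq\min\{|x\wedge v|,|v\wedge y|\}$. Since $\gamma_n(z)$ is non-increasing in $n$, we get $\rho_z(x,y)\leq\max\{\rho_z(x,v),\rho_z(v,y)\}$.

If the three colors are different, then all three distances lie in $[63\Delta,124\Delta]$, so each is less than the sum of the other two.

Now suppose that $c(x)=c(x')\neq c(y)$. Clearly $\rho_z(x,x')\leq\Delta\leq\rho_z(x,y)+\rho_z(y,x')$. The other two inequalities amount to
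\begin{equation}\label{eq:tri}
|w_z(x,y)-w_z(x',y)|\leq\gamma_{|x\wedge x'|-1}(z).
\end{equation}
If $x\wedge x'$ is the root, then the right side is $\Delta$ and there is nothing to prove. Otherwise, let $b$ be the parent of $x\wedge x'$, so that the right side is $\gamma_{|b|}(z)$. There are two cases.
\begin{itemize}
\item If $b$ is a prefix of $y$ (possibly $b=y$), then $V_{x\wedge y}$ and $V_{x'\wedge y}$ are subsets of $V_b$. Both weights then lie between $\near(V_b,z)$ and $\far(V_b,z)$, and \eqref{eq:tri} follows from Theorem \ref{thm:tree}(4).
\item If $b$ is not a prefix of $y$, then $x\wedge y=b\wedge y=x'\wedge y$. Moreover, $b$ is a proper prefix of $x$ and of $x'$, so it is a prefix of every word adjacent to either of them. Hence $y$ is adjacent to neither, and the two weights are equal.
\end{itemize}
So $\rho_z$ is a pseudometric.

For total boundedness, fix $n\geq0$. Only finitely many words are shorter than $n$. The others fall into finitely many groups according to their color and their first $n$ letters. Each group has diameter at most $\gamma_{n-1}(z)$, which tends to $0$ as $n\to\infty$.

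Finally, the weights are $1$-Lipschitz in $z$ and the $\gamma_n$ are $L$-Lipschitz. As $L\geq1$, the family is $L$-coherent.
\end{proof}

Coherence will give the upper bound on distances. The lower bound comes from the following {\bf rigidity lemma}, which says that no relabelling of $\Omega$ can bring $\rho_p$ and $\rho_q$ closer than $d(p,q)$.

\begin{lemma}\label{lem:rigid}
For all $p,q\in S$, every map $h:(\Omega,\rho_p)\to(\Omega,\rho_q)$ has error at least $d(p,q)$.
\end{lemma}
\begin{proof}
Suppose that $h$ has error $t<d(p,q)$. In particular $t<\Delta$.

We first show that $h$ preserves colors. For every $z$, the $\rho_z$-distance between words of the same color lies in $[0,\Delta]$, and that between words of different colors $a,b$ lies in $3\Delta N\{a,b\}+[0,\Delta]$. These $22$ intervals are at distance at least $2\Delta$ from one another. Therefore
\[
\{c(h(x)),c(h(y))\}=\{c(x),c(y)\}\qquad\text{whenever }c(x)\neq c(y).
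\]
Given $x$, apply this to two words $y,y'$ such that $c(x),c(y),c(y')$ are all different. It follows that $c(h(x))=c(x)$. In particular, $h$ fixes the root.

By Theorem \ref{thm:tree}(1), there is a branch $\varnothing=x_0,x_1,x_2,\ldots$ of the tree with $p\in V_{x_n}$ for all $n$. Along it we have $w_p(x_n,x_{n+1})=\near(V_{x_n},p)=0$. Since $h$ preserves colors and has error $t$, formula \eqref{eq:rho} gives
\begin{equation}\label{eq:branch}
w_q\big(h(x_n),h(x_{n+1})\big)\leq t\qquad\text{for all }n\geq0.
\end{equation}

We claim that $h(x_n)=x_n$ for all $n$. Assume this for some $n$ and let $y=h(x_{n+1})$. The word $x_n\wedge y$ is a prefix of $x_n$, so $p\in V_{x_n\wedge y}$. If $y$ were not adjacent to $x_n$, we would have
\[
w_q(x_n,y)=\far(V_{x_n\wedge y},q)\geq d(p,q)>t,
\]
contrary to \eqref{eq:branch}. So $y$ is adjacent to $x_n$. It has the color of $x_{n+1}$, and \eqref{eq:colors} forces $y=x_{n+1}$. This proves the claim.

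Now \eqref{eq:branch} and Theorem \ref{thm:tree}(4) give
\[
t\;\geq\;\near(V_{x_n},q)\;\geq\;\far(V_{x_n},q)-\gamma_n(q)\;\geq\;d(p,q)-\gamma_n(q)
\]
for every $n$. Letting $n\to\infty$ yields $t\geq d(p,q)$, a contradiction.
\end{proof}

We can now prove the theorem from the Introduction. In its statement, $S$ is once more arbitrary.

\begin{theorem}\label{thm:main}
Let $S$ be a bounded metric space and let $L\geq1$. Then $S$ embeds in $\GH$ with distortion at most $L$ if and only if $S$ is separable and $\kappa(S)\leq L$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:nec}. For sufficiency we may assume that $S$ has more than one point, so that the construction above applies. Let $X_z$ be the completion of the metric quotient of $(\Omega,\rho_z)$. It is compact by Proposition \ref{prop:coh}.

Given $p,q\in S$, take the closure of the image of the diagonal map $\Omega\to X_p\times X_q$. Its two projections are compact and dense, so it is a correspondence. Its error is $\|\rho_p-\rho_q\|_\infty$, and coherence gives $\delta(X_p,X_q)\leq L\,d(p,q)$.

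Conversely, let $R$ be any correspondence between $X_p$ and $X_q$, and let $\epsilon>0$. For each $x\in\Omega$, choose a partner in $X_q$ for the image of $x$ in $X_p$. Then choose $h(x)\in\Omega$ whose image in $X_q$ is within $\epsilon$ of that partner. The map $h$ has error at most $\err(R)+2\epsilon$, so Lemma \ref{lem:rigid} gives $\err(R)\geq d(p,q)-2\epsilon$. Hence $\delta(X_p,X_q)\geq d(p,q)$.
\end{proof}

Lemmas \ref{lem:cover} and \ref{lem:rigid} use only single maps in their hypotheses. The theorem therefore holds, with the same proof, for M\'emoli's {\em modified} Gromov--Hausdorff distance \cite{memoli}. There one replaces $\delta(X,Y)$ by the infimum of $\max\{\err\phi,\err\psi\}$ over all maps $\phi:X\to Y$ and $\psi:Y\to X$.

\section{Consequences}\label{sec:cons}

We now apply Theorem \ref{thm:main} to several classes of spaces.

\subsection{Isometric Copies and Sharp Constants}

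The first item below settles the universality problem. The other two supply non-compact subspaces of $\GH$.

\begin{corollary}\label{cor:iso}
The following spaces embed isometrically in $\GH$:
\begin{enumerate}
\item every compact metric space;
\item every bounded separable ultrametric space;
\item every bounded subset of the cone of non-negative sequences in $c_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
All three are bounded and separable. In case (1) we have $\kappa=0$. In case (2), a ball of radius $r$ has diameter at most $r$.

In case (3), given a center $o$ and $\epsilon>0$, choose $k$ with $o_i\leq\epsilon$ for all $i>k$. Beyond the first $k$ places, the coordinates of each point of $B(o,r)$ lie in $[0,r+\epsilon]$. Sorting the points by their first $k$ coordinates, to within $\epsilon$, splits the ball into finitely many sets of diameter at most $r+\epsilon$.
\end{proof}

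By Example \ref{ex:star}, every number in $[1,2]$ is the least distortion of some countable space. The worst case occurs for the most familiar infinite-dimensional spaces.

\begin{corollary}\label{cor:two}
Every bounded separable metric space embeds in $\GH$ with distortion at most $2$. The least distortion of the closed unit ball of a separable normed space is $1$ if the dimension is finite, and $2$ otherwise.
\end{corollary}
\begin{proof}
The first claim holds because $\kappa\leq2$, and finite-dimensional balls are compact. In infinite dimensions the unit ball has Kuratowski measure $2$ \cite{fv}; we recall the argument. If $m$ sets cover the ball, then their closures cover the unit sphere of an $m$-dimensional subspace. By the Lusternik--Schnirelmann--Borsuk theorem \cite[Sec 2.1]{matousek}, one of these closures contains a pair of antipodal points, and so has diameter $2$. Thus $\kappa=2$.
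\end{proof}

\subsection{Interpolation and Extension}

For compact spaces, the embedding can be chosen to have the extension property which coherent persistence modules enjoy in \cite{bdsn}.

\begin{corollary}
Every compact metric space $A$ has an isometric embedding in $\GH$ which extends to a $1$-Lipschitz map $M\to\GH$ for every metric space $M$ containing $A$.
\end{corollary}
\begin{proof}
Let $K$ be the space of $1$-Lipschitz functions $A\to[0,\diam A]$ with the supremum metric. It is compact by the Arzel\`a--Ascoli theorem, so Corollary \ref{cor:iso} embeds it isometrically in $\GH$. The map $M\to K$ which sends $z$ to $\min\{d(\bullet,z),\diam A\}$ is $1$-Lipschitz. Its restriction to $A$ is isometric and does not depend on $M$.
\end{proof}

\subsection{Unbounded Spaces}

Boundedness cannot be dropped from Theorem \ref{thm:main}. The real line has $\kappa=0$. But if $t\mapsto X_t$ embeds it with distortion at most $L$, then \eqref{eq:diam} gives
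\[
2t\leq\delta(X_{-t},X_t)\leq\diam X_0+Lt\qquad\text{for all }t>0,
\]
and so $L\geq2$. Nevertheless, taking a cone removes the boundedness hypothesis at the cost of a larger constant.

\begin{theorem}
Every separable metric space embeds in $\GH$ with distortion at most $1512$.
\end{theorem}
\begin{proof}
By the Banach--Mazur theorem, every separable metric space is isometric to a subset of $C[0,1]$, so it suffices to embed this Banach space. Apply the construction of Section \ref{sec:coh} to its unit sphere, with $L=\Delta=2$. For unit vectors $u,v$ we obtain spaces of diameter between $246$ and $248$ with
\[
\|u-v\|\leq\delta(X_u,X_v)\leq2\|u-v\|\leq4.
\]
Form $Y_u$ by adding to $X_u$ a point $*$ at distance $500$ from all the others. Clearly $\delta(Y_u,Y_v)\leq\delta(X_u,X_v)$.

A correspondence between $Y_u$ and $Y_v$ of error at most $5$ can pair $*$ only with $*$. Indeed, if it paired $*\in Y_u$ with a point of $X_v$, then it would pair every point of $X_u$ with $*\in Y_v$, which is impossible because $\diam X_u>5$. The other case is symmetric. Hence $\delta(Y_u,Y_v)=\delta(X_u,X_v)$.

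For $s\geq0$, send $su$ to the rescaled space $sY_u$, which is a single point when $s=0$. Given $s\geq t\geq0$, write $D=\delta(sY_u,tY_v)$ and $E=\|su-tv\|$. By \eqref{eq:diam} we have $500(s-t)\leq D$, and the identity correspondence gives $\delta(sY_u,tY_u)\leq500(s-t)$. The triangle inequality now yields
\[
t\|u-v\|\leq D+500(s-t)\leq2D\qquad\text{and}\qquad D\leq500(s-t)+2t\|u-v\|.
\]
The first bound gives $E\leq(s-t)+t\|u-v\|\leq3D$. Since $s-t\leq E$ and $t\|u-v\|\leq2E$, the second gives $D\leq504E$. Rescaling all the spaces by $3$ finishes the proof.
\end{proof}

We have not tried to optimize this constant. Its best value, and a description of the unbounded metric spaces which embed isometrically in $\GH$, are not determined here.

\begin{thebibliography}{99}

\bibitem{aharoni} I.~Aharoni. Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$. {\em Israel J. Math.} 19 (1974), 284--291.

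\bibitem{bdsn} P.~Bubenik, V.~de Silva and V.~Nanda. Higher interpolation and extension for persistence modules. {\em SIAM J. Appl. Algebra Geom.} 1 (2017), 272--284.

\bibitem{bbi} D.~Burago, Y.~Burago and S.~Ivanov. {\em A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{byakuno} T.~Byakuno. Preprint on isometric embeddings of products of intervals into the Gromov--Hausdorff space (cited from memory).

\bibitem{ccgmo} F.~Chazal, D.~Cohen-Steiner, L.~Guibas, F.~M\'emoli and S.~Oudot. Gromov--Hausdorff stable signatures for shapes using persistence. {\em Computer Graphics Forum} 28 (2009), 1393--1403.

\bibitem{edwards} D.~A.~Edwards. The structure of superspace. In {\em Studies in Topology}, Academic Press, 1975, 121--133.

\bibitem{fv} M.~Furi and A.~Vignoli. On a property of the unit sphere in a linear normed space. {\em Bull. Acad. Polon. Sci.} 18 (1970), 333--334.

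\bibitem{gromov} M.~Gromov. Groups of polynomial growth and expanding maps. {\em Publ. Math. IH\'ES} 53 (1981), 53--78.

\bibitem{iit} S.~Iliadis, A.~Ivanov and A.~Tuzhilin. Local structure of Gromov--Hausdorff space, and isometric embeddings of finite metric spaces into this space. {\em Topology Appl.} 221 (2017), 393--398.

\bibitem{ishiki} Y.~Ishiki. Branching geodesics of the Gromov--Hausdorff distance. {\em Anal. Geom. Metr. Spaces} 10 (2022), 109--128.

\bibitem{int} A.~Ivanov, N.~Nikolaeva and A.~Tuzhilin. The Gromov--Hausdorff metric on the space of compact metric spaces is strictly intrinsic. {\em Math. Notes} 100 (2016), 883--885.

\bibitem{it} A.~Ivanov and A.~Tuzhilin. Isometric embeddings of bounded metric spaces in the Gromov--Hausdorff class. {\em Sb. Math.} 213 (2022), 1400--1414.

\bibitem{kl} N.~Kalton and G.~Lancien. Best constants for Lipschitz embeddings of metric spaces into $c_0$. {\em Fund. Math.} 199 (2008), 249--272.

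\bibitem{maclane} S.~Mac Lane. {\em Categories for the Working Mathematician}. Second edition, Springer, 1998.

\bibitem{matousek} J.~Matou\v{s}ek. {\em Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{memoli} F.~M\'emoli. Some properties of Gromov--Hausdorff distances. {\em Discrete Comput. Geom.} 48 (2012), 416--440.

\end{thebibliography}

\end{document}
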